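\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eH}{\mathfrak{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\AB}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{emp}[thm]{}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ob}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\title{Spatial Markov Semigroups Admit Adapted Dilations\\
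on Free Noises, but Not Always on Tensor Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a (normal, strongly continuous) Markov semigroup on an arbitrary von Neumann algebra is \emph{spatial} if and only if it is dilated by a unitary cocycle that is \emph{adapted} to a noise with freely independent increments. Nothing is assumed about the generator. For noises with commuting increments the corresponding statement is false. We exhibit a spatial Markov semigroup on $\sB(G)$ that is not the expectation semigroup of any quantum stochastic flow, be it over the Boson Fock space or over any other tensor noise. So it has neither an adapted Hudson--Parthasarathy dilation nor an Evans--Hudson dilation. On the other hand, once a single qubit is added to the system, tensor noises suffice for all spatial Markov semigroups on $\sB(G)$. These results settle the adaptedness problem posed by Skeide.
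\end{abstract}

\section{Introduction}

A (quantum) \emph{Markov semigroup} describes an open system whose environment keeps no memory. Quantum probability models such an environment by a \emph{noise} with independent increments. During each time interval the system meets a fresh part of the environment and interacts with it unitarily. The interaction is then a unitary cocycle, and the requirement that only the increment over $I$ takes part during the interval $I$ is called \emph{adaptedness}. Adaptedness is what makes the dilation a Markov process. Which Markov semigroups arise in this way has been a basic question since the work of Hudson and Parthasarathy \cite{HP84,HP84a}.

Adapted cocycles are usually obtained from quantum stochastic differential equations, and this requires control of the generator. (See Remark~\ref{hist}.) A necessary condition that does not mention the generator is that the semigroup be \emph{spatial}. Skeide proved that spatiality is also sufficient for a dilation by \emph{some} cocycle perturbation of a noise, first for $\sB(G)$ \cite{Ske22} and then for von Neumann algebras \cite{Ske16}. His cocycle comes from a classification theorem and depends on an arbitrarily chosen unitary. The first problem left open in \cite[Section~4]{Ske22} is adaptedness, either in the usual sense of commuting increments or, after passing to a free flow, in the sense of freely independent increments.

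We decide whether adapted cocycles exist in both senses, and the two answers are opposite. With free increments, spatiality is necessary and sufficient on every von Neumann algebra. With commuting increments it is not sufficient, even on $\sB(G)$. Our counterexample admits no homomorphic flow at all, so the Evans--Hudson dilation problem has a negative answer on $\sB(G)$, whichever tensor noise is allowed. The obstruction disappears when one auxiliary qubit is available.

Section~\ref{notSEC} contains the definitions and the three theorems. Section~\ref{proofSEC} contains the proofs, which can be read independently. Section~\ref{remSEC} contains comments, among them a short answer to the last question of \cite{Ske22}.

We use neither quantum stochastic calculus nor the classification of $E_0$-semigroups. The first proof uses the elementary theory of von Neumann modules and the GNS-construction for semigroups of kernels from \cite{BS00,BBLS04}. The second uses only Weyl operators. The third uses Bhat's weak dilation \cite{Bha96}.

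\section{Notations and statement of the results}\label{notSEC}

\begin{emp}\label{markov}
Let $\cB\subset\sB(G)$ be a von Neumann algebra acting nondegenerately. A \emph{Markov semigroup} is a semigroup $T=(T_t)_{t\ge0}$ of normal unital completely positive maps on $\cB$ such that $t\mapsto T_t(b)g$ is continuous for all $b\in\cB$, $g\in G$. It suffices to check weak continuity at $t=0$. Indeed, the predual semigroup then has norm continuous orbits, and strong continuity follows by \cite{MS10}. From $\|T_t(b)g\|^2\le\AB{g,T_t(b^*b)g}$ and the continuity of the predual orbits, we see that $(t,b)\mapsto T_t(b)$ is jointly strongly continuous on bounded sets.

A \emph{unit} for $T$ is a strongly continuous semigroup $c$ in $\cB$ such that all maps $T_t-c_t^*\bullet c_t$ are completely positive. The $c_t$ are then contractions. One calls $T$ \emph{spatial} if it has a unit \cite{Arv97,Ske16}.
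\end{emp}

\begin{emp}
\emph{Modules} are von Neumann (that is, self-dual) right $\cB$-modules, and \emph{correspondences} are modules with a normal unital left action of $\cB$. Direct sums, inductive limits and the tensor product $\odot$ over $\cB$ are taken in this category. The von Neumann algebra $\sB^a(X)$ of adjointable operators on a module $X$ acts faithfully on the Hilbert space $X\odot G$. By a \emph{vector of $X$} we mean an element of $X\odot G$, and strong convergence refers to this Hilbert space.

A correspondence $X$ is \emph{pointed} if it comes with an element $\om$ such that $\AB{\om,\om}=1$ and $b\om=\om b$ for all $b\in\cB$. Then $X=\om\cB\oplus X^\circ$ with $X^\circ:=\om^\perp$. Every pointed correspondence over $\sB(G)$ has the form $\sB(G,G\otimes\eH)$ for a Hilbert space $\eH$ with a distinguished unit vector. So, for $\cB=\sB(G)$, everything below can be read in terms of Hilbert spaces.
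\end{emp}

\begin{emp}
The \emph{free product} of pointed correspondences (Voiculescu \cite{Voi85}) is
\[
X_1*\dots*X_n:=\om\cB\oplus\bigoplus_{m\ge1}\ \bigoplus_{i_1\ne i_2\ne\dots\ne i_m}X_{i_1}^\circ\odot\dots\odot X_{i_m}^\circ .
\]
We speak of \emph{words} and their \emph{letters}, and a word \emph{begins} with its leftmost letter. The free product is associative and commutes with inductive limits. It factors as $X_i\odot R_i$, where $R_i$ is spanned by $\om$ and the words that do not begin in $X_i^\circ$. We identify $a\in\sB^a(X_i)$ with $a\odot1$. This embedding is normal, unital, and compatible with associativity. In particular,
\begin{equation}\label{rule}
az=(a\om)\odot z\qquad(a\in\sB^a(X_i),\ z\in R_i),
\end{equation}
where $\om b\odot z$ means $bz$.
\end{emp}

\begin{emp}
A \emph{free noise} over $\cB$ is a family of pointed correspondences $H_I$, indexed by the compact intervals $I\subset\R$, with $H_{[t,t]}=\cB$ and with the following structure:
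\begin{enumerate}\itemsep=0pt
\item There are associative identifications $H_{[r,t]}=H_{[r,s]}*H_{[s,t]}$ of pointed correspondences. For unbounded $I$ we define $H_I$ as the inductive limit.
\item There are isomorphisms $\tau_a\colon H_I\to H_{I+a}$ that respect these identifications and fulfill $\tau_a\tau_b=\tau_{a+b}$. The resulting unitary group $\tau$ on $H_\R$ is strongly continuous.
\end{enumerate}
A \emph{tensor noise} is defined in the same way, but with Hilbert spaces $F_I$ and unit vectors $\om\in F_I$, with identifications $F_{[r,t]}=F_{[r,s]}\otimes F_{[s,t]}$ and $\om=\om\otimes\om$, and with $F_\R$ separable. Operators are extended by the identity to tensor factors on which they do not act. Every spatial Arveson system with a normalized unit gives a tensor noise; see \cite{Arv03,Tsi04}. The Boson Fock spaces are the examples of type~I.
\end{emp}

\begin{defi}\label{adapted}
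An \emph{adapted dilation} of $T$ on a free noise is a family of unitaries $U_I\in\sB^a(H_I)$ such that $t\mapsto U_{[0,t]}\in\sB^a(H_\R)$ is strongly continuous and
\[
U_{[r,t]}=U_{[s,t]}U_{[r,s]},\qquad U_{I+a}=\tau_aU_I\tau_a^*,\qquad T_t(b)=\AB{U_{[0,t]}\om,\,bU_{[0,t]}\om}.
\]
For $\cB=\sB(G)$, an adapted dilation on a tensor noise is defined by the same conditions. Here $U_I\in\sB(G\otimes F_I)$, and $\om$ is read as the isometry $g\mapsto g\otimes\om$.
\end{defi}

\begin{ob}
Let $U$ be an adapted dilation on a free noise. The maps $\sS_t:=\tau_t\bullet\tau_t^*$ restrict to an $E_0$-semigroup on $\sB^a(H_{\R_+})$ that fixes $\cB$ and preserves $\AB{\om,\bullet\om}$, and $U_{[0,t]}^*$ is a left cocycle for it. Since $\sS_t(\om b\om^*)$ acts as $b$ on $H_{[0,t]}$, we obtain a weak Hudson--Parthasarathy dilation in the sense of \cite{Ske22}. Its reversible extension is $\vt_t:=U_{[0,t]}^*\sS_t(\bullet)U_{[0,t]}$ on $\sB^a(H_\R)$.

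Adaptedness gives more. Compression to $H_{(-\infty,s]}$ defines a normal unital conditional expectation $\E_s$ from $\sB^a(H_\R)$ onto $\sB^a(H_{(-\infty,s]})$. From \eqref{rule} we get the \emph{Markov property}
\[
\E_s(\vt_{s+t}(b))=\vt_s(T_t(b))\qquad(s,t\ge0,\ b\in\cB).
\]
The same statements hold for tensor noises. There, adaptedness is the commutation property asked for in \cite[Section~4]{Ske22}.
\end{ob}

\begin{defi}
An \emph{Evans--Hudson dilation} of a Markov semigroup $T$ on $\sB(G)$ consists of a tensor noise $F$ and normal, not necessarily unital, $*$-homomorphisms $j_I\colon\sB(G)\to\sB(G\otimes F_I)$ such that
\[
j_{[r,t]}=(j_{[r,s]}\otimes\mathrm{id})\circ j_{[s,t]},\qquad \om^*j_{[r,t]}(b)\om=T_{t-r}(b).
\]
An adapted dilation on a tensor noise yields one, namely $j_I(b)=U_I^*(b\otimes1)U_I$.
\end{defi}

\begin{rem}\label{hist}
For bounded generators, adapted dilations exist on the Boson Fock space \cite{HP84,HP84a}. Free versions are due to K\"ummerer and Speicher \cite{KS92} and, for modules, to Skeide \cite{Ske00}. Evans--Hudson dilations for bounded generators on von Neumann algebras are due to Goswami and Sinha \cite{GS99}. For unbounded generators, the published constructions known to us need further hypotheses. Examples are conservativity of a minimal semigroup and of its dual \cite{Fag99}, symmetry or covariance \cite{SG07,Das10}, and growth conditions \cite{BW15}. Sauvageot \cite{Sau86} and Gaebler \cite{Gae13} use a variant of the free product to construct unital dilations of general semigroups; their dilations do not come with a noise or a cocycle.

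Free product systems, and the idea of generating one from a spatial product system, are due to Skeide; see \cite[Sections~9 and~10]{Ske06} and \cite[Section~4]{Ske22}. The free noise we use is larger than the one proposed there, and Section~\ref{remSEC} explains why it has to be.
\end{rem}

These are our results.

\begin{thm}\label{freethm}
A Markov semigroup on a von Neumann algebra admits an adapted dilation on a free noise if and only if it is spatial.
\end{thm}

\begin{thm}\label{nothm}
There is a spatial Markov semigroup on $\sB(G)$, with $G$ separable, that admits no Evans--Hudson dilation. In particular, it admits no adapted dilation on any tensor noise.
\end{thm}

\begin{thm}\label{qubitthm}
Let $G$ be separable and infinite-dimensional, and let $T$ be a Markov semigroup on $\sB(G)$ with a unit $c$. Then the Markov semigroup
\[
\widehat T_t\begin{pmatrix}b_{11}&b_{12}\\ b_{21}&b_{22}\end{pmatrix}:=\begin{pmatrix}T_t(b_{11})&c_t^*b_{12}\\ b_{21}c_t&b_{22}\end{pmatrix}
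\]
on $\sB(G\otimes\C^2)$ admits an adapted dilation on a tensor noise.
\end{thm}

One recovers $T$ from $\widehat T$ by preparing the qubit $\C^2$ in its first basis state. By Theorem~\ref{nothm}, the qubit cannot be omitted in general.

\section{Proofs}\label{proofSEC}

\subsection*{Proof of Theorem \ref{freethm}}

Suppose first that $U$ is an adapted dilation, and put $\xi_I:=U_I\om$. By \eqref{rule} we have $\xi_{[r,t]}=\xi_{[s,t]}\odot\xi_{[r,s]}$. So $c_t:=\AB{\om,\xi_{[0,t]}}$ is a strongly continuous semigroup. Writing $\xi_{[0,t]}=\om c_t+\xi^\circ$, we find $T_t(b)-c_t^*bc_t=\AB{\xi^\circ,b\xi^\circ}$. Hence $T$ is spatial.

For the converse, fix a unit $c$. The cocycle has to send $\om$ to the GNS-element $\xi_I$ of $T$, and the obstacle to unitarity is the complement $D_I$ of $\xi_I$. We will introduce new letters that are mapped onto $D_I$. When time runs backwards, each such letter restarts the system in one fixed state $\psi$, as in Doob's construction of Markov chains \cite{Doo45}. Unitarity will follow because these renewals cannot accumulate.

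\begin{emp}
\emph{The product system.} Define a semigroup of kernels on the two-point set $\{\xi,\om\}$ by
\[
\mathfrak T^{\xi,\xi}_t=T_t,\qquad \mathfrak T^{\xi,\om}_t(b)=c_t^*b,\qquad \mathfrak T^{\om,\xi}_t(b)=bc_t,\qquad \mathfrak T^{\om,\om}_t(b)=b .
\]
It is completely positive definite because $c$ is a unit; compare \cite{BLS10}. By \cite[Section~4.3]{BBLS04} there are correspondences $E_t$ with associative identifications $E_{s+t}=E_s\odot E_t$, and elements $\xi_t,\om_t\in E_t$, such that
\[
\zeta_{s+t}=\zeta_s\odot\zeta_t,\qquad \AB{\zeta_t,b\zeta'_t}=\mathfrak T_t^{\zeta,\zeta'}(b)\qquad(\zeta,\zeta'\in\{\xi,\om\}),
\]
and such that the vectors
\begin{equation}\label{gen}
b_n\zeta^n_{t_n}\odot\dots\odot b_1\zeta^1_{t_1}\odot g\qquad(t_i\ge0,\ t_1+\dots+t_n=t)
\end{equation}
are total in $E_t\odot G$. Each $E_t$ is pointed by $\om_t$. We write $E_I,\xi_I,\om_I$ for copies of $E_{|I|},\xi_{|I|},\om_{|I|}$, and we put later times on the left. Thus
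\[
E_{[r,t]}=E_{[s,t]}\odot E_{[r,s]},\qquad \xi_I=\om c_{|I|}+\xi_I^\circ\quad\text{with }\xi_I^\circ\in E_I^\circ .
\]
\end{emp}

\begin{lem}\label{wordlem}
For fixed $t$, $b_i$, $\zeta^i$ and $g$, the vector \eqref{gen} depends continuously on $(t_1,\dots,t_n)$.
\end{lem}

\begin{proof}
Compute the inner product of two such vectors along the common refinement of their partitions. It equals $\AB{g,\Phi(1)g}$, where $\Phi$ is a composition of maps $\mathfrak T_s^{\zeta,\zeta'}$ and of multiplications by the $b_i^*$ and $b_i$. The form of this composition depends only on the order of the partition points. Each of the finitely many orders defines a closed set of parameters. On that set the expression is continuous, by the joint continuity noted in~\ref{markov}.
\end{proof}

\begin{emp}\label{noise}
\emph{The noise.} Let $K:=G\otimes\ell^2$ with its left action of $\cB$. Choose a unit vector $\psi\in K$ and an isometry $\theta$ from $K$ onto $\psi^\perp$. Let $D_I:=\xi_I^\perp\subset E_I$, which is only a right module, and put
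\[
Y_I:=K\otimes(D_I\oplus E_I^\circ),\qquad X_I:=E_I\oplus Y_I .
\]
The left action on $Y_I$ is the action on the factor $K$. The correspondence $X_I$ is pointed by $\om\in E_I$.

From now on $I=[r,t]$, and $\pi$ denotes a partition $r=t_0<\dots<t_n=t$ with cells $I_k=[t_{k-1},t_k]$ and mesh $|\pi|$. For $\zeta\in\{\xi,\om\}$ we have the orthogonal decomposition
\[
\zeta_I^\perp=\bigoplus_k\zeta_{[t_k,t]}\odot\zeta_{I_k}^\perp\odot E_{[r,t_{k-1}]} .
\]
Deleting the factors $\zeta_{[t_k,t]}$ gives an identification of correspondences
\begin{equation}\label{top}
X_I^\circ=\bigoplus_kX_{I_k}^\circ\odot E_{[r,t_{k-1}]} .
\end{equation}
Denote by $P_k$ the projection onto the $k$th summand. It commutes with the left action.

Now expand $E_{[r,t_{k-1}]}=E_{I_{k-1}}\odot\dots\odot E_{I_1}$. This embeds $X_I$ into $X_\pi:=X_{I_1}*\dots*X_{I_n}$, with the following image:
\begin{equation}\label{image}
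\parbox{0.84\linewidth}{$X_I$ is spanned by $\om$ and by the words whose indices strictly decrease from left to right and whose letters, except possibly the first, belong to the $E_{I_k}^\circ$.}
\end{equation}
The embedding does not depend on the order in which the cuts are made. Applying it cell by cell, we therefore get an inductive system $X_\pi\subset X_{\pi'}$ for $\pi\subset\pi'$. Let $H_I$ be its limit. (This is the free analogue of the limits over partitions in \cite{BS00,BM10}.) The partitions containing $s$ are cofinal, so $H_{[r,t]}=H_{[r,s]}*H_{[s,t]}$ associatively. The construction is translation invariant, which defines the $\tau_a$.

It remains to show that $\tau$ is continuous. For $J=[a,b]\subset I$, the inclusion $X_J^\circ\subset X_I^\circ$ is induced by the isometries $x\mapsto\zeta_{[b,t]}\odot x\odot\om_{[r,a]}$ from $\zeta_J^\perp$ to $\zeta_I^\perp$. By Lemma~\ref{wordlem}, these depend strongly continuously on the position of $J$ in $I$. Hence $\tau_\ve y\to y$ strongly as $\ve\to0$, for every $y\in X_J^\circ$. The same lemma shows that the spaces $\zeta_{[b,t]}\odot E_{[r,b]}\odot G$ with $b<t$ have dense union in $E_I\odot G$. So the $X_{[r,b]}$ with $b<t$ have strongly dense union in $X_I$. By a small translation, so have the $X_J$ with $J$ in the interior of $I$.

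Call a vector $y_1\odot\dots\odot y_m\odot g$ of some $X_\pi$ \emph{inner} if $0$ is a point of $\pi$ and each letter $y_i$ comes from a compact interval in the interior of its cell. We allow $m=0$. By the preceding paragraph, the inner vectors are total in $H_\R\odot G$. A small translation acts on an inner vector letter by letter, and keeps each letter in its cell. Therefore $\tau$ is strongly continuous, and $(H_I)$ is a free noise. Since rational partitions suffice, $H_\R\odot G$ is separable if $G$ is.
\end{emp}

\begin{emp}
\emph{The interaction in one cell.} Define $\alpha=\alpha_I\colon X_I^\circ\to D_I$ and $\beta=\beta_I\colon X_I^\circ\to Y_I$, for $x\in E_I^\circ$, $d\in D_I$ and $\kappa\in K$, by
\begin{align*}
\alpha x&=0,&\alpha(\kappa\otimes x)&=0,&\alpha(\kappa\otimes d)&=\AB{\psi,\kappa}d,\\
\beta x&=\psi\otimes x,&\beta(\kappa\otimes x)&=\theta\kappa\otimes x,&\beta(\kappa\otimes d)&=\theta^*\kappa\otimes d .
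\end{align*}
Then $\alpha+\beta$ is a right linear unitary from $X_I^\circ$ onto $D_I\oplus Y_I$. Since $X_I=\xi_I\cB\oplus D_I\oplus Y_I$, we obtain a unitary $u_I\in\sB^a(X_I)$ by setting
\[
u_I\om:=\xi_I,\qquad u_Iz:=\alpha z+\beta z\quad(z\in X_I^\circ).
\]
On the $k$th summand of \eqref{top}, the definitions give
\begin{equation}\label{compat}
\alpha_I(z\odot x)=\xi_{[t_k,t]}\odot\alpha_{I_k}z\odot x,\qquad \beta_I(z\odot x)=\beta_{I_k}z\odot x .
\end{equation}
In particular, $\beta$ commutes with the $P_k$. As in a repeated interaction model \cite{AP06}, put
\[
u_\pi:=u_{I_n}\cdots u_{I_1}\in\sB^a(X_\pi).
\]
By \eqref{rule} we have $u_\pi\om=\xi_I$. We will show that the $u_\pi$ converge to a unitary.
\end{emp}

\begin{emp}\label{tools}
\emph{Comparing partitions.} Let $a\ge0$ be a step function on $I$ with value $a_k$ on $I_k$. Define the contraction $c(a):=\sum_kc_{a_k}P_k$ on $X_I^\circ$. For every vector $z$ of $X_I^\circ$, the maps $a\mapsto c(a)z$ and $a\mapsto c(a)^*z$ are uniformly continuous for the supremum norm. Indeed, let $\mathfrak k$ be the generator of $c$ acting on $X_I^\circ\odot G$. It commutes with all $P_k$, so $\|(c(a)-c(a'))z\|\le\|a-a'\|_\infty\|\mathfrak kz\|$ for $z$ in its dense domain. The same argument applies to $c^*$.

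Let $a_\pi$ and $a'_\pi$ be the step functions with values $t_{k-1}-r$ and $t-t_k$ on $I_k$. They converge uniformly as $|\pi|\to0$. Hence $c(a_\pi)z$ and $c(a_\pi')^*z$ converge as $|\pi|\to0$.

Next, the submodules
\[
Z_k:=\xi_{[t_k,t]}\odot(H_{I_k}\ominus\xi_{I_k}\cB)\odot H_{[r,t_{k-1}]}\subset H_I
\]
are mutually orthogonal, because $Z_l\subset\xi_{[t_k,t]}\odot\xi_{I_k}\odot H_{[r,t_{k-1}]}$ for $l<k$. For $\pi'\supset\pi$, let $\pi'_k$ be the induced partition of $I_k$, and define on $X_I^\circ$
\[
N_\pi^{\pi'}z:=\sum_k\xi_{[t_k,t]}\odot u_{\pi'_k}P_kz .
\]
The $k$th term lies in $Z_k$, since $u_{\pi_k'}$ is a unitary that sends $\om$ to $\xi_{I_k}$. So $N_\pi^{\pi'}$ is an isometry. By \eqref{compat},
\begin{equation}\label{Npp}
N_\pi^\pi z=\alpha z+\sum_k\xi_{[t_k,t]}\odot P_k\beta z .
\end{equation}

Let us compute $u_{\pi'}P_kz$. By \eqref{rule}, the factors belonging to $[r,t_{k-1}]$ send $P_kz$ to
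\[
\xi_{[r,t_{k-1}]}\odot P_kz=\xi^\circ_{[r,t_{k-1}]}\odot P_kz+c_{t_{k-1}-r}P_kz .
\]
Rule \eqref{rule} then applies to all remaining factors on the first term, and to the factors belonging to $[t_k,t]$ on the second. Summing over $k$ gives
\begin{equation}\label{key}
u_{\pi'}z=\sum_k\xi_{[t_{k-1},t]}\odot\xi^\circ_{[r,t_{k-1}]}\odot P_kz+N_\pi^{\pi'}c(a_\pi)z .
\end{equation}
\end{emp}

\begin{lem}\label{estlem}
For every vector $z$ of $X_I^\circ$ we have $\sup_{\pi'\supset\pi}\|(N_\pi^{\pi'}-N_\pi^\pi)z\|\to0$ as $|\pi|\to0$.
\end{lem}

\begin{proof}
Take $\pi'=\pi$ in \eqref{key}, insert \eqref{Npp}, and project onto $X_I$ using \eqref{image}. The first sum in \eqref{key} is annihilated, because each of its words contains an increase of the index. In \eqref{Npp}, the factor $\xi_{[t_k,t]}$ is replaced by $\om c_{t-t_k}$, because a letter from $Y_{I_k}$ has to come first. So, on $X_I^\circ$, the component of $u_\pi$ in $X_I$ is
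\[
\alpha\,c(a_\pi)+c(a'_\pi)\,\beta\,c(a_\pi).
\]
Now let $\pi'\supset\pi$, and apply this formula to each interval $I_k$ with the partition $\pi_k'$. By \eqref{compat} and the orthogonality of the $Z_k$,
\[
\AB{N_\pi^\pi z,N_\pi^{\pi'}z}=\sum_k\AB{u_{I_k}P_kz,u_{\pi_k'}P_kz}=\AB{\alpha z,\alpha\,c(a)z}+\AB{\beta z,c(a')\,\beta\,c(a)z},
\]
where $a$ and $a'$ are step functions with values in $[0,|\pi|]$. As $|\pi|\to0$, the right-hand side tends to $\|\alpha z\|^2+\|\beta z\|^2=\|z\|^2$, uniformly in $\pi'$. Since both maps are isometries, the claim follows.
\end{proof}

\begin{emp}\label{limit}
\emph{The cocycle.} For a vector $z$ of $X_I^\circ$, equation \eqref{key} gives
\[
(u_{\pi'}-u_\pi)z=(N_\pi^{\pi'}-N_\pi^\pi)c(a_\pi)z .
\]
Since $c(a_\pi)z$ converges, Lemma~\ref{estlem} shows that the net $(u_\pi z)$, directed by refinement, is Cauchy. So $u_\pi$ converges strongly on $X_I$.

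Now fix $\pi$, and apply $u_{\pi'}=u_{\pi_n'}\cdots u_{\pi_1'}$ to a vector of $X_\pi$. The $k$th factor acts on a vector of $X_{\pi_1'}*\dots*X_{\pi'_{k-1}}*X_{I_k}*\dots*X_{I_n}$. Hence only its restriction to $X_{I_k}$ matters, and these restrictions converge strongly. Thus the net converges strongly on every $X_\pi$. Its limit extends to an isometry $U_I\in\sB^a(H_I)$. By construction,
\[
U_{[r,t]}=U_{[s,t]}U_{[r,s]},\qquad U_{I+a}=\tau_aU_I\tau_a^*,\qquad U_I\om=\xi_I .
\]
The last equation gives $\AB{U_I\om,bU_I\om}=T_{|I|}(b)$.

If $h$ is an inner vector and $s>0$ is small, then $U_{[0,s]}h=\xi_{[0,s]}\odot h$ by \eqref{rule}. So
\[
\|U_{[0,s]}h-h\|^2=2\operatorname{Re}\AB{h,(1-c_s)h}\to0\qquad(s\to0).
\]
The isometries $\tau_{-s}U_{[0,s]}$ form a semigroup. Therefore $s\mapsto U_{[0,s]}$ is strongly continuous everywhere.
\end{emp}

\begin{emp}
\emph{Unitarity.} Put $\Delta_I:=1-U_IU_I^*$ and $e_a:=\AB{\om,\Delta_{[0,a]}\om}\in\cB$. The cocycle identity gives
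\begin{equation}\label{defect}
\Delta_{[r,t]}U_{[s,t]}=U_{[s,t]}\Delta_{[r,s]} .
\end{equation}
For a vector $z$ of $X_I^\circ$ let
\[
N_\pi z:=\lim_{\pi'}N_\pi^{\pi'}z=\sum_kU_{[t_{k-1},t]}P_kz .
\]
By Lemma~\ref{estlem}, $N_\pi-N_\pi^\pi\to0$ strongly as $|\pi|\to0$. By \eqref{defect} and \eqref{rule},
\[
\Delta_IN_\pi z=\sum_kU_{[t_{k-1},t]}v_k,\qquad v_k:=(\Delta_{[r,t_{k-1}]}\om)\odot P_kz .
\]
These terms are orthogonal. Indeed, for $l<k$ the vector $U_{[t_{l-1},t_{k-1}]}v_l$ is a vector of $H_{[r,t_{k-1}]}$, whereas every word in $v_k$ contains a letter from $I_k$. Hence
\begin{equation}\label{renewal}
\|\Delta_IN_\pi z\|^2=\sum_k\AB{P_kz,\,e_{t_{k-1}-r}P_kz}.
\end{equation}

Choose $\delta>0$ such that $\AB{\psi,(1-c_ac_a^*)\psi}\le\frac12$ for $a\le\delta$, and put
\[
m:=\sup_{a\le\delta}\AB{\psi,e_a\psi}\le1 .
\]
Suppose $|I|\le\delta$. Let $d$ be a vector of $D_I$, and take $z=\psi\otimes d$. Then $N_\pi^\pi z=d$ by \eqref{Npp}. The left action on $Y_I$ is the action on $K$, so the right-hand side of \eqref{renewal} is at most $m\|d\|^2$. Letting $|\pi|\to0$, we get
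\[
\|\Delta_Id\|^2\le m\|d\|^2 .
\]
With $a=|I|$, we have $\om=\xi_Ic_a^*+d_0$, where $d_0\in D_I$ and $\AB{d_0,d_0}=1-c_ac_a^*$. Since $\Delta_I\xi_I=0$, it follows that $e_a\le m(1-c_ac_a^*)$. Evaluating in $\psi$ gives $m\le m/2$, so $m=0$. Consequently $e_a=0$ for $a\le\delta$, and for $|I|\le\delta$ we have $\Delta_IE_I=0$ and $\Delta_IN_\pi=0$.

Still assuming $|I|\le\delta$, let $y$ be a vector of $Y_I$. For $J=[t_k,t]$ write $U_J^*\om=\om c^*_{t-t_k}+\eta$ with $\eta\in H_J^\circ$. Since $U_JU_J^*\om=\om$, we have
\[
P_ky=\xi_J\odot c_{t-t_k}^*P_ky+U_J(\eta\odot P_ky).
\]
By \eqref{defect} and \eqref{rule}, $\Delta_I$ sends the last term to $U_J\big((\Delta_{[r,t_k]}\om)\odot\eta\odot P_ky\big)=0$. Sum over $k$, and use \eqref{Npp} together with $\alpha\beta^*=0$ and $\beta\beta^*=1$ on $Y_I$. This yields
\[
\Delta_Iy=\Delta_IN_\pi^\pi z_\pi=\Delta_I(N_\pi^\pi-N_\pi)z_\pi,\qquad z_\pi:=\beta^*c(a_\pi')^*y .
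\]
The vectors $z_\pi$ converge as $|\pi|\to0$. Therefore $\Delta_Iy=0$.

We have shown that $U_I^*$ is isometric on $X_I$ whenever $|I|\le\delta$. Finally, let $I$ be arbitrary and $|\pi|\le\delta$. Apply $U_I^*=U_{I_1}^*\cdots U_{I_n}^*$ to a vector of $X_\pi$. The factor $U_{I_k}^*$ acts on a vector of $X_{I_1}*\dots*X_{I_k}*H_{I_{k+1}}*\dots*H_{I_n}$, so it preserves the norm. Thus $U_I^*$ is isometric on a dense subspace, and $U_I$ is unitary. This proves Theorem~\ref{freethm}.\qed
\end{emp}

\subsection*{Proof of Theorem \ref{nothm}}

The system will be a tape that carries a Bose field and at most one extra particle, and that runs out into the environment at unit speed. Before the particle leaves, it displaces the outgoing field so strongly that the field determines the exit time exactly. A flow would have to record this time both in the noise and in the system. No normal state allows that, for the same reason that a continuous observable has no repeatable measurement \cite{Oza84}.

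\begin{emp}
\emph{The semigroup.} For an interval $I$, let $\Gamma_I$ be the Boson Fock space over $L^2(I)$, with vacuum $\Om$. For $x>t$, let $W_{[r,t]}(x)$ be the Weyl operator of the function $y\mapsto(x-y)^{-1/2}$ on $[r,t]$. This function has squared norm $\log\frac{x-r}{x-t}$. So
\begin{equation}\label{weyl}
W_{[r,t]}(x)=W_{[r,s]}(x)W_{[s,t]}(x),\qquad |\AB{\Om,W_{[r,t]}(x)\Om}|^2=\frac{x-t}{x-r}.
\end{equation}
Put
\[
M_I:=M_I^0\oplus M_I^1,\qquad M_I^0:=\Gamma_I,\qquad M_I^1:=L^2(I,\Gamma_I).
\]
We call the variable $x\in I$ in $M_I^1$ the position of the particle.

For $r\le s\le t\le\infty$ with $s$ finite, define an isometry $\gamma\colon M_{[r,t]}\to M_{[r,s]}\otimes M_{[s,t]}$ as follows. Factor the Fock space, and assign the particle, if present, to the interval that contains it. Then, if the particle is at $x>s$, apply $W_{[r,s]}(x)$ to $\Gamma_{[r,s]}$. The range of $\gamma$ is the orthogonal complement of $M^1_{[r,s]}\otimes M^1_{[s,t]}$. We have $\gamma\Om=\Om\otimes\Om$, and $\gamma$ is coassociative by \eqref{weyl}.

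Identify all spaces $M_{[s,\infty)}$ with $G:=M_{[0,\infty)}=G^0\oplus G^1$ by translation. For $t=\infty$, the map $\gamma$ becomes an isometry $V_{[r,s]}\colon G\to M_{[r,s]}\otimes G$, and coassociativity reads
\[
(\gamma\otimes1)V_{[r,t]}=(1\otimes V_{[s,t]})V_{[r,s]} .
\]
Therefore
\[
T_t(b):=V_{[0,t]}^*(1\otimes b)V_{[0,t]},\qquad c_t:=(\Om^*\otimes1)V_{[0,t]}
\]
are semigroups, and $T_t-c_t^*\bullet c_t$ is completely positive. Without the Weyl operators, $c$ would be the left shift of field and particle. Moreover, $W_{[0,t]}(x)\to1$ strongly as $t\to0$, uniformly in $x\ge\ve>0$. So $c_t\to1$ strongly. Since $T$ is unital, this implies $T_t(b)\to b$ weakly. Hence $T$ is a spatial Markov semigroup.
\end{emp}

\begin{emp}
\emph{Consequences of a flow.} Suppose that $j$ is an Evans--Hudson dilation of $T$. The range of $V_I$ contains $M_I\otimes G^0$, so the vectors $(1\otimes b)V_Ig$ are total in $M_I\otimes G$. Hence
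\[
L_I(1\otimes b)V_Ig:=j_I(b)(g\otimes\om)
\]
defines an isometry $L_I\colon M_I\otimes G\to G\otimes F_I$. The projection $j_I(1)$ fixes $g\otimes\om$, because $T$ is unital. So $L_I$ is characterized by the two properties
\[
L_I(1\otimes b)=j_I(b)L_I,\qquad L_IV_Ig=g\otimes\om .
\]
It follows that
\begin{equation}\label{Lcoc}
L_{[r,t]}=(L_{[r,s]}\otimes1)(1\otimes L_{[s,t]})(\gamma\otimes1),
\end{equation}
because the right-hand side has both properties. Since we know the range of $V_I$, the second property also gives
\begin{equation}\label{Lsect}
L_I\zeta=V_I^*\zeta\otimes\om\quad(\zeta\in M_I^0\otimes G),\qquad L_I(M_I^1\otimes G^1)\subset G\otimes F_I^\circ ,
\end{equation}
where $F_I^\circ:=F_I\ominus\C\om$.

Fix a unit vector $g\in G^1$. For $J=[a,b]\subset[0,1]$, let $y_J\in M^1_{[0,1]}$ be the function $x\mapsto1_J(x)\Om$, and put
\[
\zeta_J:=L_{[0,1]}(y_J\otimes g)\in G\otimes F_{[0,1]} .
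\]
Let $\rho_J$ be the reduced density operator of $\zeta_J$ on $G$. Then $\tr\rho_J=|J|$.

We evaluate $\zeta_J$ by \eqref{Lcoc}, cutting $[0,1]$ at $a$ and $b$. The cuts turn $y_J$ into the function $x\mapsto W_{[0,a]}(x)\Om\otimes\Om\otimes\Om$ on $J$, an element of $M^0_{[0,a]}\otimes M^1_J\otimes M^0_{[b,1]}$. Now use \eqref{Lsect} three times. First, $L_{[b,1]}$ produces $\om$ and leaves the system in $G^1$. Next, $L_J$ produces a vector in $F_J^\circ$. Neither of these isometries touches $M^0_{[0,a]}$. Last, $L_{[0,a]}$ acts as $V_{[0,a]}^*$ and produces $\om$. We draw two conclusions.
\begin{enumerate}\itemsep=2pt
\item[(i)] We have $\zeta_J\in G\otimes\om\otimes F_J^\circ\otimes\om$. For non-overlapping intervals, the corresponding subspaces of $F_{[0,1]}$ are orthogonal. Since $\zeta_J$ is additive in $J$, so is $\rho_J$.
\item[(ii)] The operator $V_{[0,a]}\rho_JV_{[0,a]}^*$ is supported in $M^0_{[0,a]}\otimes G$. Its reduced density operator on $M_{[0,a]}^0$ is $\int_J|W_{[0,a]}(x)\Om\rangle\langle W_{[0,a]}(x)\Om|\,dx$.
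\end{enumerate}
\end{emp}

\begin{emp}
\emph{The contradiction.} For $J=[a,b]\subset[0,1]$, let $q_J$ be the projection onto the Fock vectors that are in the vacuum on $J$. Define a projection $Q_J$ on $G$ as follows. On $G^0$ it is $q_J$. On $G^1$ it acts pointwise in the position $x$, by
\[
1\quad(x<a),\qquad 0\quad(x\in J),\qquad W_J(x)^*q_JW_J(x)\quad(x>b).
\]

We claim that $Q_J\to1$ strongly as $|J|\to0$, uniformly in the location of $J$. For $q_J$ this is clear on exponential vectors. On $G^1$ it suffices to consider functions $x\mapsto\phi(x)\chi$ with $\phi\in L^2(\R_+)$ and a fixed Fock vector $\chi$. For $x\ge b+|J|^{1/2}$, the argument of $W_J(x)$ has squared norm at most $|J|^{1/2}$. So $W_J(x)\chi\to\chi$ uniformly in these $x$. The remaining $x\ge a$ fill an interval of length $|J|+|J|^{1/2}$. The claim follows.

On the other hand, we claim that $\tr(\rho_JQ_J)=0$ for every $J$. Let $J'=[a',b']\subset J$. By~(ii), $\rho_{J'}$ is supported in the subspace with no particle in $[0,a']$. On that subspace we have
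\[
Q_J\le V_{[0,a']}^*(q_{[a,a']}\otimes1)V_{[0,a']} .
\]
So (ii) and \eqref{weyl} give
\[
\tr(\rho_{J'}Q_J)\le\int_{J'}\frac{x-a'}{x-a}\,dx .
\]
Sum over a partition of $J$ of mesh $\ve$, using (i). We get $\tr(\rho_JQ_J)\le\int_J\min\{1,\ve/(x-a)\}\,dx$, which tends to $0$ with $\ve$. Thus $Q_J\zeta_J=0$.

Choose a projection $p\in\sB(G)$ of finite rank with $\tr(\rho_{[0,1]}(1-p))\le\frac18$. By the first claim, $\|(1-Q_J)p\|^2\le\frac18$ for all sufficiently short $J$. For these $J$,
\[
|J|=\|(1-Q_J)\zeta_J\|^2\le2\|(1-Q_J)p\zeta_J\|^2+2\|(1-p)\zeta_J\|^2\le\tfrac14|J|+2\tr(\rho_J(1-p)).
\]
Summing over a fine partition of $[0,1]$ and using (i), we obtain $1\le\frac12$. This contradiction proves Theorem~\ref{nothm}.\qed
\end{emp}

\subsection*{Proof of Theorem \ref{qubitthm}}

We allow different noises for input and output, and enlarge them in turn. Let $A$ and $B$ be tensor noises and $N$ a separable Hilbert space. A \emph{cocycle from $A$ to $B$ on $N$} is a translation covariant family of contractions $C_I\colon N\otimes A_I\to N\otimes B_I$ such that
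\[
C_{[r,t]}=C_{[s,t]}C_{[r,s]},\qquad \lim_{t\to0}\AB{n\otimes\om,C_{[0,t]}(n\otimes\om)}=\|n\|^2\quad(n\in N).
\]
We abbreviate $C_t:=C_{[0,t]}$ and $A_t:=A_{[0,t]}$. The second condition is equivalent to $\|C_t(n\otimes\om)-n\otimes\om\|\to0$. After reflecting time, the adjoints form a cocycle from $B$ to $A$; this is Journ\'e's duality \cite{Jou87}. Every tensor noise $B$ has a canonical unitary cocycle $w$ from the trivial noise $\C$ to $B$ on $B_{\R_+}$. It splits off $B_t$ and translates the rest back, so that $w_t^*(h\otimes\om)=\tau_th$.

We will use twice the following standard fact. If $v$ is an isometry and $x\mapsto v^*(x\otimes1)v$ restricts to a homomorphism $\sigma$ on a $*$-algebra, then $(x\otimes1)v=v\sigma(x)$ on that algebra.

\begin{lem}\label{complem}
Let $v$ be a cocycle from $\C$ to $B$ on $N$. Let $R$ be a semigroup of normal unital completely positive maps on $\sB(N)$ such that all $R_t-v_t^*(\bullet\otimes1)v_t$ are completely positive. Then there are a tensor noise $B'\supset B$ and an isometric cocycle $v'$ from $\C$ to $B'$ on $N$ such that $R_t=v_t'^*(\bullet\otimes1)v'_t$ and such that $v$ is the compression of $v'$.
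\end{lem}

\begin{proof}
We use a $2\times2$ matrix construction of the kind studied in \cite{BM10}. Let $w$ be the canonical cocycle on $\eH:=B_{\R_+}$, and define on $\sB(N\oplus\eH)$
\[
\widetilde R_t\begin{pmatrix}x_{11}&x_{12}\\ x_{21}&x_{22}\end{pmatrix}:=\begin{pmatrix}R_t(x_{11})&v_t^*(x_{12}\otimes1)w_t\\ w_t^*(x_{21}\otimes1)v_t&w_t^*(x_{22}\otimes1)w_t\end{pmatrix}.
\]
This is a unital semigroup. It is the sum of $(v_t\oplus w_t)^*(\bullet\otimes1)(v_t\oplus w_t)$ and a normal completely positive map whose value at $1$ tends weakly to $0$ as $t\to0$. So it is a Markov semigroup.

By \cite[Theorem~4.7]{Bha96}, $\widetilde R$ is the compression of an $E_0$-semigroup $\vt$ on $\sB(H)$, where $H\supset N\oplus\eH$ is separable and the projection onto $N\oplus\eH$ is increasing under $\vt$. Write $H=H\otimes B_t'$ with $\vt_t(a)=a\otimes1$, where $B'$ is the product system of $\vt$. Restricting this identification gives isometries $N\oplus\eH\to(N\oplus\eH)\otimes B_t'$ that fulfill the cocycle identity and implement $\widetilde R$. They have the form $v_t'\oplus w_t'$, because $\widetilde R$ fixes the projection onto $N$.

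The lower right corner of $\widetilde R$ is homomorphic. So $w_t'w_t^*$ intertwines the actions of $\sB(\eH)$, and hence equals $1\otimes\iota_t$ for isometries $\iota_t\colon B_t\to B_t'$. By the cocycle identities, $\iota$ is multiplicative. We use it to regard $B$ as a subsystem of $B'$. The upper right corner of $\widetilde R$ then says that $v$ is the compression of $v'$.

It remains to see that $B'$ is a tensor noise. The vacuum $\Om\in\eH\subset H$ fulfills $\Om=\Om\otimes\om$ in $H\otimes B_t'$. So $B'_{\R_+}$ is the closure of $\bigcup_t\Om\otimes B_t'$ in $H$, and it is separable. On this subspace, $\tau_t$ acts by $a\Om\mapsto\vt_t(a)\Om$, which is continuous in $t$.
\end{proof}

\begin{lem}\label{steplem}
Let $C$ be a cocycle from $A$ to $B$ on $N$. Then $C$ is the compression of an isometric cocycle $C'$ from $A$ to some $B'\supset B$ on $\widehat N:=N\oplus\C e$, and $C_t'(e\otimes\om)=e\otimes\om$.
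\end{lem}

\begin{proof}
Extend $C$ to a cocycle $\widehat C$ on $\widehat N$ by $\widehat C_t(e\otimes x):=\AB{\om,x}\,e\otimes\om$. Let $w$ be the canonical cocycle on $\eH:=A_{\R_+}$. Then $v_t:=\widehat C_tw_t$ is a cocycle from $\C$ to $B$ on $\widehat N\otimes\eH$. For $x\in\sB(\widehat N\otimes\eH)$, let $\ve(x)\in\sB(\eH)$ be its compression to $e\otimes\eH$, and put
\[
R_t(x):=v_t^*(x\otimes1)v_t+w_t^*\big(\ve(x)\otimes(1-\widehat C_t^*\widehat C_t)\big)w_t .
\]
On $1\otimes\sB(\eH)$, this is the semigroup of unital endomorphisms $w_t^*(\bullet\otimes1)w_t$. On $\ker\ve$ it is $v_t^*(\bullet\otimes1)v_t$. The latter preserves $\ker\ve$, because $v_t$ maps $e\otimes\eH$ into $e\otimes\eH\otimes B_t$. These two subspaces span the algebra, so $R$ is a unital semigroup.

Take $B'$ and $v'$ from Lemma~\ref{complem}. Since $R_t$ is homomorphic on $1\otimes\sB(\eH)$, the isometry $v_t'w_t^*$ intertwines the actions of $\sB(\eH)$. So $v_t'=C_t'w_t$ for isometries $C_t'\colon\widehat N\otimes A_t\to\widehat N\otimes B_t'$. They inherit the cocycle identity from $v'$ and $w$, and their compression is $\widehat C$. The remaining assertions follow from this.
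\end{proof}

Apply Lemma~\ref{complem} to $B=\C$, $v=c$ and $R=T$. We get an isometric cocycle $C^0$ from $A^0:=\C$ to some $B^0$ on $G$, which implements $T$ and has vacuum component $c$. Now apply Lemma~\ref{steplem} alternately to the adjoint cocycle and to the cocycle itself. This produces cocycles $C^n$ from $A^n$ to $B^n$ on $G\oplus\C^n$. Each is the compression of the next. They are isometric for even $n$ and coisometric for odd $n$.

The inductive limits $A$ and $B$ are tensor noises. There are unique contractions
\[
C_I\colon(G\oplus\ell^2)\otimes A_I\to(G\oplus\ell^2)\otimes B_I
\]
with compressions $C_I^n$. A contraction agrees with its compression on every vector whose norm the compression preserves. So $C_I$ extends $C_I^n$ for even $n$, and $C_I^*$ extends $C_I^{n*}$ for odd $n$. Hence $C$ is a unitary cocycle, and
\begin{equation}\label{vac}
C_t(g\otimes\om)=C_t^0g\quad(g\in G),\qquad C_t(h\otimes\om)=h\otimes\om\quad(h\in\ell^2).
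\end{equation}

Let $F$ be the tensor product of countably many copies of $A\otimes B$, taken along the vacuum. It is a tensor noise, and $A\otimes F\cong F\cong B\otimes F$. Under these isomorphisms, $C_I\otimes1$ becomes a unitary cocycle $U$ from $F$ to $F$. The vectors of $F_\R$ that are in the vacuum on some interval $[0,\ve]$ are dense. So $U_{[0,t]}$ is strongly continuous at $t=0$, and then everywhere as in~\ref{limit}. Finally, identify $\ell^2$ with $G$. Then \eqref{vac} says that $U$ dilates $\widehat T$. This proves Theorem~\ref{qubitthm}.\qed

\section{Remarks and outlook}\label{remSEC}

The free noise generated by the product system $E$ alone would not do in Theorem~\ref{freethm}. Take $T_t=c_t^*\bullet c_t$ for a semigroup $c$ of proper isometries on $G$. Then $E$ is trivial, and on the trivial noise only automorphism semigroups have adapted dilations. So some enlargement, such as the letters $Y_I$, is necessary.

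For bounded generators on $\sB(G)$, free and commuting increments dilate the same semigroups. Theorems~\ref{freethm} and~\ref{nothm} show that in general free increments dilate strictly more. The proofs indicate why. Over a tensor noise, the time-reversed system has to go on absorbing the field after it has emitted something; this is \eqref{Lsect}. Over a free noise, the emitted letter covers the rest of the word; this is \eqref{rule}.

Spatiality is a real restriction, even for very well-behaved semigroups on $\sB(G)$. The last question of \cite{Ske22} asks for a nonspatial Markov semigroup that is neither an $E_0$-semigroup nor a tensor product of one with a spatial Markov semigroup. Skeide \cite{Ske12} obtained non-endomorphic Markov semigroups from arbitrary Arveson systems. A quantum version of Blackwell's chain \cite{Bla58} answers the question directly.

\begin{ex}
Let $G=\bigotimes_{n\ge1}\C^2$, taken along the first basis vector. Let $\vp$ be the faithful normal product state with densities $\operatorname{diag}(1-2^{-n},2^{-n})$. For $A\subset\N$, let $\E_A$ be the normal conditional expectation that evaluates the factors in $A$ in this state. Let $T_t$ be the average of $\E_A$, where each $n$ belongs to $A$ independently with probability $1-e^{-2^nt}$. We have $\E_A\E_{A'}=\E_{A\cup A'}$. Moreover, $A\mapsto\rho\circ\E_A$ is norm continuous on $\{0,1\}^\N$ for every normal state $\rho$, as one sees on the dense set of states that differ from $\vp$ in finitely many factors. So $T$ is a Markov semigroup.

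For a unit vector $g$ we have $\AB{g,\E_A(gg^*)g}\le\prod_{n\in A}(1-2^{-n})$, because the right-hand side bounds the norm of the density of $\AB{g,\E_A(\bullet)g}$. Hence, for every $k$,
\[
\AB{g,T_t(gg^*)g}\le\prod_{n\le k}\big(1-2^{-n}(1-e^{-2^nt})\big)=1-kt+o(t).
\]
If $c$ were a unit and $g$ were in the domain of its generator, the left-hand side would be at least $|\AB{g,c_tg}|^2=1-O(t)$. So $T$ is not spatial.

The state $\vp$ is invariant, and $\vp(T_t(b)^*T_t(b))\to|\vp(b)|^2$ as $t\to\infty$. This is clear for $b$ acting on finitely many factors, and it extends by contractivity in $L^2(\vp)$. Therefore the only $*$-subalgebras on which all $T_t$ are multiplicative consist of scalars. In particular, no $E_0$-semigroup is a nontrivial tensor factor of $T$.
\end{ex}

Two questions remain open. We have not characterized the spatial Markov semigroups that admit an adapted dilation on a tensor noise without the qubit. The proof of Theorem~\ref{nothm} suggests that the answer depends on how the semigroup behaves at explosion times, as studied in \cite{SHW17}. Also, our noises carry vector expectations, as in \cite{Ske22}, and these are not faithful. If a spatial Markov semigroup has a faithful normal invariant state, when can the adapted dilation be chosen stationary with respect to a faithful state?

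\end{document}
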